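\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\Box$\medskip}
\newenvironment{discussion}{\noindent\textbf{Discussion: }}{\hfill$\triangle$\medskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Shapes of cladograms:\\ the bias of parsimony and minimum evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This report proves that standard methods of phylogenetic reconstruction can dictate the shape of their output. Let DNA sequences of length $k\ge C\log n$ evolve by the Jukes--Cantor model on any tree with $n$ leaves whose leaf edges are longer than an absolute constant. Then, with high probability, every most parsimonious tree is a comb, however large $k$ is. If $s$ of the leaf edges are short, every most parsimonious tree has at most $2+Cs$ cherries. For two-state characters which are pure noise, all trees have the same score distribution. Even so, the most parsimonious trees are shown to have only $o(n)$ cherries, and their score is found asymptotically. Balanced minimum evolution has the opposite bias: on noise, all but $o(n)$ of its branch points divide their leaves exactly in half. As a result, on the same data the estimated parameter of Ford's alpha model tends to $1$ for the first method and to $0$ for the second.
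\end{abstract}
\tableofcontents

\section{Introduction}
This report determines the shape of the trees which two standard methods of phylogenetic reconstruction return when the data are noisy and the number of species is large. The answers are the two extremes. Maximum parsimony returns combs, and balanced minimum evolution returns trees made of perfectly balanced subtrees.

The shapes of published trees are used as evidence about speciation and extinction. Ford \cite{Ford} measured shape by fitting the alpha model, in which $\alpha=0$, $1/2$ and $1$ give the Yule, Uniform and Comb distributions. He found a median estimate of about $0.22$ in Treebase, and asked whether reconstruction algorithms have a systematic bias. The theory of such models is now well developed \cite{HMPW}, but the question of bias has rested mostly on simulation. Colless \cite{Colless}, Mooers, Page, Purvis and Harvey \cite{MPPH}, and Huelsenbeck and Kirkpatrick \cite{HK} found experimentally that parsimony produces unbalanced trees from noisy or rapidly evolving characters.

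The closest mathematical work is that of Fischer, Galla, Herbst and Steel \cite{FGHS}. The parsimony score of a uniform two-state character has the same distribution on every tree \cite{Steel}, and they showed, with six species, that the most parsimonious tree nevertheless need not be uniformly distributed. Scores of random characters are studied in \cite{AF} and \cite{SGW}, and the equivalent Steiner problem in the hypercube in \cite{JMP}. Felsenstein \cite{Felsenstein}, Hendy and Penny \cite{HP} and Kim \cite{Kim} gave conditions under which parsimony converges to a wrong tree. I know of no earlier result which identifies the shape of the optimal tree for a large number of species.

Section \ref{sec:defs} defines the trees, the two scores and the data. Throughout, there are $n$ species and $k$ characters, each with $r$ possible states. For DNA, $r=4$.

Section \ref{sec:mean} shows that when $r\ge3$ the expected parsimony score of a uniform character grows at least linearly with the number of cherries. In Section \ref{sec:combs} this is turned into the main result, Theorem \ref{thm:comb}. If the leaf edges of the true tree are longer than a constant and $k\ge C\log n$, then with high probability every most parsimonious tree is exactly a comb. Nothing is assumed about the true shape or the internal edge lengths, and more data does not help. If only $s$ leaf edges are short, the output has $O(1+s)$ cherries. This covers Yule trees with a fast molecular clock.

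For two states, and for minimum evolution, all trees have the same expected score on noise. Any bias then comes from the search over trees. Section \ref{sec:search} gives the tools needed to analyze this search.

Section \ref{sec:two} treats two-state parsimony for all $k\ge(1+\gamma)\log_2n$, where $\gamma>0$ is fixed. The optimal score is found, and the optimal trees are shown to have $o(n)$ cherries. For comparison, Uniform trees have about $n/4$ cherries and Yule trees about $n/3$ \cite{MS}. Section \ref{sec:bme} finds the optimal score and shape for balanced minimum evolution.

Finally, Section \ref{sec:alpha} translates these results into statements about the estimate of $\alpha$, and says what they leave open.

\section{Basic definitions and constructions}\label{sec:defs}
This section fixes notation and collects some elementary facts. Logarithms are natural, $[r]=\{1,\ldots,r\}$, and $[S]$ is the indicator of a statement $S$. The number $r\ge2$ is fixed. Constants never depend on $n$, $k$ or the tree.

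\subsection{Cherries, chains and splits}
A {\em tree} here is an unrooted cladogram: its $n$ leaves are labeled and its other vertices have degree $3$. There are at most $(2n)^n$ trees. The tree spanned by a set $A$ of leaves of $T$, with vertices of degree $2$ suppressed, is written $T|A$.

A {\em cherry} is a pair of leaves with a common neighbor. Suppose that $n\ge5$ and that there are $K$ cherries. Deleting all leaves gives a tree with $K$ vertices of degree $1$ and $K-2$ of degree $3$, whose vertices of degree $2$ form at most $2K-3$ maximal paths. The leaves of $T$ attached to one such path, taken in order, form a {\em chain}. A {\em comb} is a tree with exactly two cherries. Any ordering of the leaves defines a comb, whose cherries are the first two and the last two leaves.

A tree is {\em rooted} by placing a new vertex in the middle of an edge. An internal vertex then has {\em split} $\{a,b\}$ if its children have $a$ and $b$ leaves below them. The split is {\em even} if $a=b$. A rooted tree with $K\ge 1$ cherries has exactly $K-1$ vertices with two internal children.

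\subsection{The two scores}
A {\em character} is an element $\chi$ of $[r]^n$. The data form an $n\times k$ matrix $X$ whose columns are characters. For a function $f$ of a character, $f(X)$ denotes the sum of $f$ over the columns.

The {\em parsimony score} $\ell_T(\chi)$ is the least number of edges whose ends have different states, over all ways of giving states to the internal vertices. A {\em most parsimonious tree} minimizes $\ell_T(X)$.

The score is computed by Fitch's algorithm \cite{Fitch}, \cite{Hartigan}. Let $A\diamond B$ be $A\cap B$ if this is non-empty, and $A\cup B$ otherwise. Root the tree anywhere. Give leaf $i$ the {\em Fitch set} $\{\chi_i\}$, and give an internal vertex the set $A\diamond B$, where $A$ and $B$ are the sets of its children. Then $\ell_T(\chi)$ is the number of vertices at which $A\cap B=\emptyset$.

Call two consecutive leaves of a chain a {\em pin} for $\chi$ if they have the same state.

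\begin{lemma}\label{lem:fitch}
If an edge of $T$ divides the leaves into $A$ and $B$, then $\ell_T-\ell_{T|A}-\ell_{T|B}$ is $0$ or $1$. It is $0$ if the edge lies between the attachment points of a pin. Changing the state of one leaf changes $\ell_T$ by at most $1$.
\end{lemma}
\begin{proof}
Root the tree on the given edge. The first statement follows from Fitch's algorithm. The second holds because $F\diamond\{a\}$ contains $a$ for every $F$. For the third, let $A$ be a single leaf.
\end{proof}

Note also that $(F\diamond\{a\})\diamond\{a\}=\{a\}$. Thus the Fitch set just above a pin does not depend on anything below the pin.

Let $w_{ij}=2^{1-d(i,j)}$, where $d(i,j)$ is the number of edges between leaves $i$ and $j$ of $T$. Pauplin's {\em balanced length} \cite{Pauplin} is
$$\lambda_T(\chi)=\sum_{i<j}w_{ij}[\chi_i\ne\chi_j].$$
A {\em minimum evolution tree} minimizes $\lambda_T(X)$. This is the balanced minimum evolution criterion for Hamming distances, which neighbor joining optimizes greedily \cite{GS}.

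In a rooted tree the numbers $2^{-\text{depth}}$ of the leaves sum to $1$. Hence the weights $w_{ij}$ of the pairs separated by any given edge sum to $1$. In particular $\sum_{i<j}w_{ij}=n/2$, and changing the state of one leaf changes $\lambda_T$ by at most $1$.

\subsection{Noise and saturated data}
Call $X$ {\em noise} if its entries are independent and uniform on $[r]$.

\begin{definition}
The matrix $X$ is {\em $(\delta,s)$-saturated} if there is a random variable conditional on which the following holds. The entries of $X$ are independent, and in all but at most $s$ rows the total variation distance between the law of an entry and the uniform law, averaged along the row, is at most $\delta$.
\end{definition}

The main example is the Jukes--Cantor model. Each character evolves independently on a true tree with edge lengths. Along an edge of length $\tau$ the state is copied with probability $e^{-r\tau/(r-1)}$, and is otherwise resampled uniformly. Condition on the states at the internal vertices. This shows that $X$ is $(\delta,s)$-saturated if at most $s$ leaf edges are shorter than $\log(1/\delta)$. The definition also allows different characters to have different rates, or different trees.

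The following inequality of McDiarmid \cite{McDiarmid} is used often. If $Y$ is a function of $m$ independent variables, and changing one of them changes $Y$ by at most $a$, then
\begin{equation}\label{eq:mcd}
\PP(Y-\E Y\ge x)\le\exp\left(-\frac{2x^2}{ma^2}\right)\qquad(x\ge0).
\end{equation}

\section{The expected parsimony score}\label{sec:mean}
In this section $r\ge3$ and $\chi$ is a uniform character. The aim is to show that cherries are expensive.

\begin{theorem}\label{thm:mean}
There are $c_1>0$ and $n_0\ge5$ with the following property. If $T$ has $n\ge n_0$ leaves and $K\ge3$ cherries, and $T'$ is a comb with $n$ leaves, then $\E\ell_T-\E\ell_{T'}\ge c_1K$.
\end{theorem}

The plan is to find a function of the Fitch set which makes adding a single leaf cost a fixed amount on average, and then to show that no other join costs less.

\subsection{An inequality for random sets}
Define $h(r)=0$ and
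\begin{equation}\label{eq:h}
h(s)=\left(1-\frac sr\right)(1+h(s+1)),\qquad 0\le s<r.
\end{equation}
Let $\xi$ be exponential with mean $1$. Unfolding the recurrence gives
$$1+h(s)=\sum_j\binom{r-s}{j}\frac{j!}{r^j}=\E(1+\xi/r)^{r-s}.$$
Therefore the differences
$$\Delta_s=h(s)-h(s+1)=\E\left[(\xi/r)(1+\xi/r)^{r-s-1}\right],\qquad 0\le s<r,$$
are positive and strictly decreasing. They are log-convex by the Cauchy--Schwarz inequality. Also $\Delta_0=1$ by (\ref{eq:h}).

For $1\le s,t\le r$, let $A$ and $B$ be independent uniform subsets of $[r]$ of sizes $s$ and $t$, and put
$$\kappa(s,t)=\E\big(h(|A\cap B|)+[A\cap B=\emptyset]\,h(|A\cup B|)\big)-h(s)-h(t).$$

\begin{lemma}\label{lem:kappa}
If $s$ or $t$ lies in $\{1,r\}$ then $\kappa(s,t)=0$. Otherwise $\kappa(s,t)>0$.
\end{lemma}
\begin{proof}
The function $\kappa$ is symmetric, and $\kappa(s,r)=0$. For $s<r$, using $h(0)=1+h(1)$ gives $\kappa(s,1)=(1-s/r)(1+h(s+1))-h(s)=0$.

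Now fix $t$ with $2\le t\le r-1$, and fix $B$. For $1\le s\le r-1$ let
$$R(s)=r\kappa(s,t)-(r-s)\kappa(s+1,t).$$
The main step is to show that $R$ changes sign once.

Write $i=|A\cap B|$ and $m=r-|A\cup B|$. Apply the operator which sends a function $g$ of $A$ to $rg(A)-\sum_{u\notin A}g(A\cup\{u\})$ to each of the four terms defining $\kappa$. By (\ref{eq:h}) the results are, in order,
$$r-i+(r-t)h(i+1)-mh(i),\qquad m[i=0],\qquad r-s,\qquad sh(t).$$
Since $r-t=m+s-i$ and $\Delta_0=1$, averaging over $A$ gives
$$R(s)=\E\big((s-i)(1+h(i+1))-m\Delta_i[i\ge1]\big)-sh(t).$$
Also $\E(s-i)=s(r-t)/r$, so $sh(t)=(1+h(t+1))\,\E(s-i)$. Thus
$$R(s)=\E\big((s-i)(h(i+1)-h(t+1))-m\Delta_i[i\ge1]\big).$$
Of the $r-t$ elements outside $B$, exactly $s-i$ are in $A$ and $m$ are not. Fix one such element $u$, and let $J=|A\cap(B\cup\{u\})|$. Given $J=j$, the element $u$ is in $A$ with probability $j/(t+1)$. By symmetry, $R(s)=(r-t)\E\beta(J)$, where $\beta(0)=\beta(t+1)=0$ and
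$$\beta(j)=\frac{j(\Delta_j+\cdots+\Delta_t)-(t+1-j)\Delta_j}{t+1},\qquad1\le j\le t.$$

Let $a_j$ be the average of $\Delta_{j+l}/\Delta_j$ over $0\le l\le t-j$. Then $\beta(j)$ has the sign of $ja_j-1$. Each ratio is non-decreasing in $j$, by log-convexity. Passing from $j$ to $j+1$ also drops the smallest term of the average. So $a_j$ is non-decreasing, with $a_1<1$ and $a_t=1$. Hence $\beta(1)<0<\beta(t)$, and no positive value of $\beta$ precedes a negative one.

Since $J$ is hypergeometric, $\binom rs\E\beta(J)$ is the coefficient of $x^s$ in
$$(1+x)^{r-t-1}\sum_{j=1}^t\binom{t+1}{j}\beta(j)x^j.$$
Multiplication by $1+x$ preserves the property that no positive coefficient precedes a negative one. Therefore $R$ has this property, and the extreme coefficients give $R(1)<0<R(r-1)$.

Finally, let $\pi_s=\prod_{j=1}^{s-1}(1-j/r)$. Then
$$\pi_{s+1}\kappa(s+1,t)-\pi_s\kappa(s,t)=-\pi_sR(s)/r.$$
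So the sequence $\pi_s\kappa(s,t)$, for $1\le s\le r$, first rises and then falls, with strict first and last steps. It starts and ends at $0$, and is therefore positive in between.
\end{proof}

\subsection{Summing over the tree}
The next lemma ensures that the strict case of Lemma \ref{lem:kappa} is actually met.

\begin{lemma}\label{lem:two}
There is $c>0$ such that, in every rooted tree with at least two leaves, the Fitch set $F$ of the root satisfies $\PP(|F|=2)\ge c$.
\end{lemma}
\begin{proof}
The Fitch sets of the two children are independent, and each is uniform given its size. Let $\rho_m$ be the infimum of $\PP(|F|\le m)$ over all rooted trees, including the single leaf.

The set $F$ is $[r]$ only if both children have the set $[r]$ or their sets are complementary. If the children have the set $[r]$ with probabilities $x,y\le1/2$, this has probability at most $xy+\frac12(1-x)(1-y)\le\frac12$. By induction, $\rho_{r-1}\ge1/2$.

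Let $1\le m\le r-2$. Two non-empty sets of sizes $s\le t\le m+1$ can be placed so as to meet in $\max(1,s-1)\le m$ elements. Thus $\rho_m\ge2^{-r}\rho_{m+1}^2$, and so $\rho_1>0$. The children have distinct singletons with probability at least $\rho_1^2/2$, and then $|F|=2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:mean}.}
Root $T$ on an internal edge. For an internal vertex $v$ whose children have Fitch sets $A$ and $B$, let $\kappa_v=\E\kappa(|A|,|B|)$. The definition of $\kappa$ says that
$$h(0)\PP(A\cap B=\emptyset)+\E h(|A\diamond B|)=\E h(|A|)+\E h(|B|)+\kappa_v.$$
Summing over $v$, with $F$ the Fitch set of the root, gives
\begin{equation}\label{eq:mean}
h(0)\,\E\ell_T=nh(1)-\E h(|F|)+\sum_v\kappa_v.
\end{equation}
By Lemmas \ref{lem:kappa} and \ref{lem:two}, $\kappa_v=0$ if $v$ has a leaf as a child, and $\kappa_v\ge c>0$ otherwise. Apart from the root there are $K-2$ vertices of the second kind in $T$, and none in a comb. The terms of (\ref{eq:mean}) which belong to the root are bounded. This proves the theorem when $K$ exceeds some constant $K_0$.

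If $3\le K\le K_0$ and $n$ is large then $T$ has a chain with at least $2m$ leaves, where $m$ tends to infinity with $n$. Root $T$ in the middle of this chain, and root $T'$ in its middle. The Fitch set of each child of the root is determined by the $m$ nearest leaves on its side, provided these contain a pin. This fails with probability $(1-1/r)^{m-1}$. So the root terms for $T$ and $T'$ differ by $o(1)$, and $h(0)(\E\ell_T-\E\ell_{T'})\ge c(K-2)-o(1)$.
\hfill$\Box$

\section{Parsimony picks combs}\label{sec:combs}
This section proves the main result.

\begin{theorem}\label{thm:comb}
Let $r\ge3$. There are positive constants $\delta,c,C$, depending only on $r$, with the following property. Suppose that $n\ge C$, $k\ge C\log n$ and $X$ is $(\delta,s)$-saturated. Then for every $K\ge\max(3,Cs)$,
$$\PP(\text{some most parsimonious tree has at least $K$ cherries})\le e^{-cKk}.$$
In particular, if $s=0$ then with probability at least $1-e^{-3ck}$ every most parsimonious tree is a comb.
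\end{theorem}

There are far too many trees for a direct union bound. Instead, each tree is compared with a comb made from its own chains, in a way which involves only $O(K)$ leaves. Shortening common chains is a standard device, used for parsimony in \cite{KFMW}.

\medskip
\begin{proof}
Fix an integer $L\ge n_0$ with $12(1-1/r)^{L-1}\le c_1/4$, and let $\delta=c_1/(100L)$. Let $T$ be a tree with exactly $K\ge\max(3,20s/c_1)$ cherries.

First, construct the comb. List the leaves so that every chain of $T$ appears consecutively and in order, and so that the list starts with one cherry of $T$ and ends with another. Let $T'$ be the comb given by this list.

Call a chain of $T$ {\em long} if it has more than $2L$ leaves. Its first $L$ leaves and its last $L$ leaves are its two {\em ends}, and the rest is its {\em core}. Let $R$ be the set of leaves in no core. Then $n_0\le|R|\le5KL$, the tree $T|R$ has $K$ cherries, and $T'|R$ is a comb. Define
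$$f(\chi)=\ell_{T|R}(\chi)-\ell_{T'|R}(\chi)-3\cdot\#\{\text{ends which contain no pin}\}.$$

Next, show that for every character
\begin{equation}\label{eq:local}
\ell_T(\chi)-\ell_{T'}(\chi)\ge f(\chi).
\end{equation}
Delete the cores from both trees, one at a time. By Lemma \ref{lem:fitch}, applied to the two edges which bound a core, its deletion lowers the score by the score of the core itself plus a number in $[-1,2]$. So the drops in the two trees differ by at most $3$. If both ends of the chain contain a pin, cut at the two pins instead. The scores then add exactly, both before and after the deletion. The drop depends only on the part of the chain between the pins, and so is the same in both trees. This proves (\ref{eq:local}).

The function $f$ depends only on the leaves in $R$, and changing one state changes it by at most $5$. There are at most $4K$ ends. For a uniform character, Theorem \ref{thm:mean} and the choice of $L$ give $\E f\ge\frac34c_1K$. Now condition as in the definition of saturation, and couple each entry optimally with a uniform one. This gives
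$$\E f(X)\ge k\left(\tfrac34c_1K-5\delta|R|-5s\right)\ge\tfrac14c_1Kk.$$
By (\ref{eq:mcd}), applied to the $k|R|$ relevant entries,
$$\PP(f(X)\le0)\le e^{-c_2Kk},\qquad c_2=c_1^2/(1000L).$$
If $T$ is most parsimonious then $f(X)\le0$, by (\ref{eq:local}).

Finally, count the functions $f$ which arise for a given $K$. Each is determined by the ordered list $R$, the tree $T|R$, and the positions in the list at which ends begin. So there are at most
$$n^{5KL+1}(2n)^{5KL}2^{5KL}\le n^{20KL}$$
of them. For $k\ge(40L/c_2)\log n$, the probability that some most parsimonious tree has exactly $K$ cherries is therefore at most $e^{-c_2Kk/2}$. Summing this geometric bound completes the proof.
\end{proof}

The theorem includes the limit $k\to\infty$ with the true tree fixed. In that limit, under the Jukes--Cantor model with positive finite edge lengths, maximum likelihood recovers the true tree \cite{Chang}. So the data do determine the tree, while parsimony is inconsistent on every large tree with long leaf edges which is not a comb.

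The same effect is seen on the Yule model with a molecular clock.

\begin{corollary}\label{cor:yule}
Let each species split at rate $1$, and stop just before there are $n+1$ species. Let $k\ge C\log n$ characters with $r\ge3$ states evolve by the Jukes--Cantor model, with edge length equal to $\nu$ times duration. There is $C'$, depending only on $r$, such that for each fixed $\nu>0$, with probability tending to $1$, every most parsimonious tree has at most $C'n/\nu$ cherries.
\end{corollary}
\begin{proof}
Let $u=\log(1/\delta)/\nu$. The times between speciations are independent exponentials with rates at most $n$. So the number of speciations in the last $u$ units of time is stochastically at most Poisson with mean $nu$. Every short leaf edge starts at one of these, and each starts at most two. Thus Theorem \ref{thm:comb} applies with $s\le3nu$, with probability tending to $1$.
\end{proof}

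\section{Searching through noise}\label{sec:search}
This section gives three lemmas which apply to both scores. From here to the end of Section \ref{sec:bme}, $X$ is noise. The gain from searching over all trees will be of order
$$V=n\sqrt{k\log n}.$$
An event has {\em overwhelming probability} if, for some $c>0$ and all large $n$, it fails with probability at most $e^{-cn\log n}$. Write $S_T$ for either $\ell_T$ or $\lambda_T$, and write $\bar f=f(X)-\E f(X)$.

\subsection{Cutting a tree into pieces}
A {\em dissection} of $T$ is a set of edges whose removal leaves components, called {\em pieces}, each meeting at most three of the removed edges. The score $S_P$ of a piece $P$ is defined as follows. For parsimony it is the score of the tree spanned by the leaves in $P$. For balanced length it is the sum of those terms of $\lambda_T$ which have both leaves in $P$.

\begin{lemma}\label{lem:cut}
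With overwhelming probability, the following holds for every tree, every dissection into $g$ pieces, and every family $\mathcal G$ of its pieces which contains all but $m$ of the leaves:
$$\Big|\bar S_T-\sum_{P\in\mathcal G}\bar S_P\Big|\le5V\sqrt{(g+m)/n}.$$
\end{lemma}
\begin{proof}
Let $f=S_T-\sum_PS_P$, with the sum over all pieces. Changing all the states in one piece changes $f$ by at most $3$. For parsimony this follows by applying Lemma \ref{lem:fitch} to the edges around the piece. For balanced length it holds because the weight across each edge is $1$. By (\ref{eq:mcd}), $|\bar f|\le V\sqrt{18g/n}$ except with probability $2n^{-4n}$.

The total score of the pieces outside $\mathcal G$ depends on $mk$ entries, each of which changes it by at most $1$. So it is within $V\sqrt{2m/n}$ of its mean, with the same bound on the exceptional probability. There are at most $(32n)^n$ choices of tree, dissection and family.
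\end{proof}

\subsection{Finding prescribed pieces}
For a law $Q$ on a finite set, let $D(Q)$ be its relative entropy with respect to the uniform law. For $Q$ on $[r]^b$ and $B\subset[b]$, let $Q_B$ be the marginal on $B$. The next lemma says that the rows of noise can be grouped to imitate $Q$, provided that no marginal of $Q$ is too informative.

\begin{lemma}\label{lem:plant}
Fix $b\ge2$, positive constants $\zeta$ and $A$, and a function $f$ on $[r]^b$. Let $Q$, which may depend on $n$ and $k$, satisfy $|\log(r^bQ)|\le A\sqrt{(\log n)/k}$ and
\begin{equation}\label{eq:budget}
kD(Q_B)\le(1-\zeta)(|B|-1)\log n\quad\text{for all non-empty }B\subset[b].
\end{equation}
Then with probability at least $e^{-O(n)}$, the matrix $X$ contains $\lfloor n/b\rfloor$ disjoint ordered $b$-tuples of rows $Y$, each with $f(Y)\le k\E_Qf+\sqrt{k\log n}$.
\end{lemma}
\begin{proof}
For a $b\times k$ matrix $Y$, let $\Lambda_B(Y)$ be the likelihood ratio of its rows in $B$, for independent columns of law $Q_B$ against noise. Call $Y$ {\em good} if it satisfies the stated bound on $f$ and $\Lambda_B(Y)\le n^{|B|-1}$ for all non-empty $B$. By (\ref{eq:budget}), $\Lambda_B=1$ when $|B|=1$. If the columns are independent with law $Q$, then $\log\Lambda_B$ has mean $kD(Q_B)$ and variance at most $A^2\log n$, while $f(Y)$ has variance $O(k)$. By Chebyshev's inequality $Y$ is then good with probability $1-o(1)$.

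Let $\theta=1/(2^{b+1}b!)$, and take a larger noise matrix, with $N=6n/\theta$ rows. Given this matrix, mark each ordered $b$-tuple $Y$ of distinct rows independently, with probability
$$\theta N^{1-b}\Lambda_{[b]}(Y)\,[Y\text{ is good}].$$
This number is at most $\theta$. The expected number of marked tuples is $(1-o(1))\theta N$.

Condition on the rows of one tuple and on its being marked. Consider another tuple which uses rows of the first exactly in the positions $B\ne\emptyset$. Averaging over its other rows turns $\Lambda_{[b]}$ into $\Lambda_B$, and it cannot be good unless $\Lambda_B\le n^{|B|-1}$. So it is marked with probability at most $\theta N^{|B|-b}$. There are at most $b!N^{b-|B|}$ such tuples for each $B$. Hence the first tuple meets another marked tuple with probability at most $2^bb!\theta=1/2$.

Let $W\le N$ be the number of marked tuples which meet no other. Then $\E W\ge\theta N/3$ for large $n$, so $W\ge\theta N/6=n$ with probability at least $\theta/6$. In that case some set of $n$ rows has the required property. There are at most $2^N$ such sets and each is distributed as $X$. Thus $X$ has the property with probability at least $2^{-N}\theta/6$.
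\end{proof}

This small probability is enough. The idea of improving such a bound by concentration is due to Frieze \cite{Frieze}.

\begin{lemma}\label{lem:boost}
If $\min_TS_T(X)\le x$ with probability at least $e^{-O(n)}$, then for each fixed $\eps>0$, $\min_TS_T(X)\le x+\eps V$ with overwhelming probability.
\end{lemma}
\begin{proof}
Each of the $nk$ entries changes the minimum by at most $1$. By (\ref{eq:mcd}) for the lower tail, its mean is at most $x+O(n\sqrt k)=x+o(V)$. Now apply (\ref{eq:mcd}) to the upper tail.
\end{proof}

\section{Sour cherries}\label{sec:two}
In this section $r=2$. The function $\kappa$ now vanishes, and no tree is better than another in distribution. The optimal tree is still almost free of cherries.

Let $I(p)=\log2+p\log p+(1-p)\log(1-p)$. For $k>\log_2n$ there is a unique $p\in(0,1/2)$ with
\begin{equation}\label{eq:p}
kI(p)=(1+p)\log n.
\end{equation}
Define
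$$\mu_n=\frac n3-\frac29\left(1-(-\tfrac12)^n\right),\qquad
\ell^*=k\mu_n-nk\left(\frac13-\frac p{1+p}\right).$$

\begin{theorem}\label{thm:two}
Fix $\gamma,\eps>0$. Let $r=2$ and $k\ge(1+\gamma)\log_2n$, and let $X$ be noise. With overwhelming probability, $|\min_T\ell_T(X)-\ell^*|\le\eps V$ and every most parsimonious tree has fewer than $\eps n$ cherries.
\end{theorem}

When $k/\log n\to\infty$ the optimal score is $k\mu_n-(\sqrt{4/27}+o(1))V$. This is also the length of the shortest Steiner tree joining $n$ random points of the $k$-dimensional hypercube.

\medskip
\begin{discussion}
Here is the reason, informally. A tree with score near $\ell^*$ needs the two leaves of a typical cherry to disagree in only a fraction $p$ of the characters. By (\ref{eq:p}), a given pair of rows does this with probability about $n^{-1-p}$. So there are only about $n^{1-p}$ suitable pairs. A comb spreads its demands over many leaves at once and meets no such shortage. A similar obstruction governs Derrida's generalized random energy model \cite{Derrida}.
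\end{discussion}

Put $\eta=1-2p$. Since $\eta^2/2\le I(p)\le\eta^2$,
$$\log n\le k\eta^2\le3\log n.$$
Also $p\ge p_0$ for some $p_0>0$ depending on $\gamma$. Constants below may depend on $p_0$.

\subsection{No tree does better, and trees with many cherries do worse}
\begin{proposition}\label{prop:lower}
For each $\eps\in(0,1/5)$ there is $\eps'>0$ such that, with overwhelming probability, every tree has score at least $\ell^*-\eps V$, and every tree with at least $\eps n$ cherries has score at least $\ell^*+\eps'V$.
\end{proposition}
\begin{proof}
If the leaves of a cherry agree, deleting one of them does not change the score. If they disagree, their parent has the full Fitch set, and deleting both lowers the score by exactly $1$. In either case the remaining states are uniform. This gives the known fact \cite{Steel} that $M_m=\E z^{\ell_T(\chi)}$ depends only on the number $m$ of leaves, with
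$$M_m=\tfrac12M_{m-1}+\tfrac z2M_{m-2},\qquad M_0=M_1=1.$$
The same reduction shows that the mean score is $\mu_m$. Take $z=p/(2(1-p)^2)$, which is less than $1$. The solution is
$$M_m=\frac{u_m}{(2(1-p))^m},\qquad u_m=1+\eta\,\frac{1-(-p)^m}{1+p}.$$
Substituting the definition of $\ell^*$ gives
$$\log(M_n^kz^{-\ell^*})=-\frac{nkI(p)}{1+p}+k\big(\log u_n-(\mu_n-n/3)\log z\big).$$
Here $\log z=-3\eta+O(\eta^2)$, and $\log u_n=\frac23(1-(-\frac12)^n)\eta+O(\eta^2)$ uniformly in $n$. The first order terms cancel, so the right hand side is $-n\log n+O(\log n)$.

Let $\PP_T$ be the law of $X$ with density $z^{\ell_T(X)}/M_n^k$ against noise. For any event $E$ and real $y$,
\begin{equation}\label{eq:tilt}
\PP(E,\ \ell_T(X)\le\ell^*+yV)\le n^{-n+O(1)}\,e^{y|\log z|V}\,\PP_T(E).
\end{equation}
The quantity $|\log z|V$ lies between two positive multiples of $n\log n$. Taking $y=-\eps$ and summing over at most $(2n)^n$ trees proves the first claim.

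For the second claim, let $K=\lceil\eps n\rceil$ and $p'=p+a\eta$. Since $|I'(p)|=O(\eta)$, convexity gives $kI(p')\ge(1+p_0/2)\log n$ for a small enough constant $a\in(0,1/2)$. By the Chernoff bound, the probability that some $K$ disjoint pairs of rows have at most $Kkp'$ disagreements in total is at most
$$\frac{n^{2K}}{K!}e^{-KkI(p')}\le(en/K)^Kn^{-p_0K/2}.$$
So with overwhelming probability there are no such pairs.

Now let $T$ have at least $K$ cherries, and choose $K$ of them. Let $E$ be the event that these have more than $Kkp'$ disagreements in total. Under $\PP_T$ the columns are independent. In each column, examine the chosen cherries one at a time, reducing the tree as above after each. When $m\ge n/2$ leaves remain, the next cherry disagrees with conditional probability
$$\frac{zM_{m-2}}{2M_m}=p\,\frac{u_{m-2}}{u_m}\le p+2^{2-m}\eta\le p+a\eta/2,$$
for large $n$. So the total is stochastically at most binomial with parameters $Kk$ and $p+a\eta/2$, and
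$$\PP_T(E)\le\exp(-Kka^2\eta^2/2)\le n^{-a^2\eps n/2}.$$
Use this in (\ref{eq:tilt}), with $y=\eps'$ small enough, and sum over $T$.
\end{proof}

\subsection{Some comb attains the bound}
\begin{proposition}\label{prop:upper}
For each $\eps>0$, with overwhelming probability $\min_T\ell_T(X)\le\ell^*+\eps V$.
\end{proposition}
\begin{proof}
Fix a small $\zeta>0$ and a large $b$, and let $\tilde p=p+\zeta\eta/2$. By convexity, $I(\tilde p)\le(1-\zeta)I(p)$.

Generate states $\chi_1,\ldots,\chi_b$ together with sets $F_j=F_{j-1}\diamond\{\chi_j\}$ as follows. If $F_{j-1}$ is a singleton, $\chi_j$ differs from its element with probability $\tilde p$. If $F_{j-1}$ is the full set, $\chi_j$ is uniform. Give $F_0$ the stationary law, which is full with probability $\tilde p/(1+\tilde p)$ and is otherwise a uniform singleton. Let $Q$ be the law of $(\chi_1,\ldots,\chi_b)$.

Each conditional probability lies between $\tilde p$ and $1-\tilde p$, so $|\log(2^bQ)|=O(b\eta)$. Expand $D(Q_B)$ by the chain rule. The first coordinate in $B$ is uniform. By convexity and stationarity, each later one contributes at most $I(\tilde p)/(1+\tilde p)$. So (\ref{eq:p}) implies (\ref{eq:budget}).

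Let $f$ be the parsimony score of the comb on $1,\ldots,b$. Let $W$ be the number of $j$ with $\chi_j\notin F_{j-1}$, so that $\E W=b\tilde p/(1+\tilde p)$. This is the cost of adding the $b$ leaves in turn above a tree with Fitch set $F_0$. Hence $W-f\in\{0,1\}$, by Lemma \ref{lem:fitch}.

Compare this with the same construction at parameter $1/2$, where the states are uniform and $W$ has mean $b/3$. The relative entropy between the two laws of $(F_0,\chi_1,\ldots,\chi_b)$ is $O(b\eta^2)$. By Pinsker's inequality the two means of $W-f$ differ by $O(\eta\sqrt b)$. Therefore
$$\E_Qf-\mu_b=-b\left(\frac13-\frac p{1+p}\right)+O(\zeta b\eta+\eta\sqrt b).$$

Take the tuples given by Lemma \ref{lem:plant}, list them one after another followed by the remaining rows, and form the comb. Dissect it between the tuples. By Lemma \ref{lem:cut}, with probability at least $e^{-O(n)}$ its score is at most $\ell^*+O(\zeta+b^{-1/2})V$. Lemma \ref{lem:boost} completes the proof.
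\end{proof}

Theorem \ref{thm:two} follows from Proposition \ref{prop:lower}, together with Proposition \ref{prop:upper} applied with $\min(\eps,\eps'/2)$.

\section{Minimum evolution picks balanced trees}\label{sec:bme}
This section shows that the same noise pushes balanced minimum evolution the other way. Here $r\ge2$ is arbitrary, and $\sigma=\sqrt{r-1}/r$.

\begin{theorem}\label{thm:bme}
Fix $\eps>0$. Let $k/\log n\to\infty$ and let $X$ be noise. With overwhelming probability,
$$\left|\min_T\lambda_T(X)-\frac{nk}2\left(1-\frac1r\right)+\frac{\sigma\sqrt2}3V\right|\le\eps V,$$
and every minimum evolution tree, however it is rooted, has fewer than $\eps n$ uneven splits.
\end{theorem}

\subsection{A deterministic problem}
Let $y_{ij}\ge0$ be numbers indexed by pairs of leaves, and let $y(B)$ be their sum over the pairs inside $B$. Call $y$ {\em feasible} if $y(B)\le|B|-1$ for every non-empty $B$. These are the inequalities of Edmonds' forest polytope \cite{Edmonds}, and they are the form taken here by (\ref{eq:budget}).

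\begin{lemma}\label{lem:forest}
For a rooted tree with $n$ leaves, with the weights $w_{ij}$ computed in the rooted tree, and for any feasible $y$,
$$\sum_{i<j}w_{ij}\sqrt{y_{ij}}\le n/3.$$
For each $\eps>0$ there is $\eps'>0$ such that the sum is at most $(1/3-\eps')n$ whenever the tree has at least $\eps n$ uneven splits.
\end{lemma}
\begin{proof}
Give each leaf a mass $a_i=1$. Contract cherries one at a time, keeping track of $\Phi=\sum w_{ij}\sqrt{a_ia_jy_{ij}}$. When the cherry $\{1,2\}$ is replaced by its parent $v$, put
$$\theta=1-y_{12},\qquad a_v=\frac{(1+\theta)(a_1+a_2)}4,\qquad y_{vj}=\frac{y_{1j}+y_{2j}}{1+\theta}.$$
Note that $0\le\theta\le1$, so masses never exceed $1$. Feasibility is preserved, because for a non-empty set $B$ of other leaves
$$y(B\cup\{v\})=\frac{\theta y(B)+y(B\cup\{1,2\})-1+\theta}{1+\theta}\le\frac{\theta(|B|-1)+|B|+\theta}{1+\theta}=|B|.$$
Also $w_{1j}=w_{2j}=w_{vj}/2$, and the Cauchy--Schwarz inequality gives
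$$\tfrac12\left(\sqrt{a_1y_{1j}}+\sqrt{a_2y_{2j}}\right)\le\sqrt{a_vy_{vj}}.$$
So the contraction lowers $\Phi$ by at most $\frac12\sqrt{a_1a_2(1-\theta)}$. Since $\sqrt{1-\theta}\le1-\theta/2$, this is at most $\frac13(a_1+a_2-a_v)-e_v$, where
$$e_v=\frac\theta{24}(a_1+a_2)+\frac18\left(\sqrt{a_1}-\sqrt{a_2}\right)^2.$$
Summing over all contractions shows that the original $\Phi$ is at most $n/3-\sum_ve_v$. This proves the first claim.

For the second claim, note that
\begin{equation}\label{eq:splits}
\text{at most $n/a$ splits have both parts at least $a$.}
\end{equation}
Indeed, these splits are the branch points of the subtree formed by the vertices with at least $a$ leaves below them, and the lowest vertices of that subtree have disjoint sets of leaves. So at least $\eps n/2$ uneven splits have a part smaller than $2/\eps$. The vertex $v$ of such a split has a leaf within distance $2/\eps$ below it. A vertex has at least a quarter of the mass of each child, so $a_v\ge a_0$, where $a_0=4^{-2/\eps}$.

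Fix $g$ with $2^ga_0>2$. If $a_u\ge a_0$ and $e_u\le c$, then both children of $u$ have mass $2a_u(1+o(1))$, uniformly as $c\to0$. Suppose that $e_u\le c$ for every internal $u$ at depth at most $g$ below $v$, including $v$. For small enough $c$, every vertex at depth $j\le g$ below $v$ then has mass between $0.9\cdot2^ja_v$ and $1.1\cdot2^ja_v$. No vertex lies at depth $g$, as its mass would exceed $1$. All leaves have mass $1$, so they all lie at the same depth. This is impossible, because the split at $v$ is uneven.

Thus each of these vertices $v$ has some $u$ within depth $g$ with $e_u>c$. Each $u$ is used at most $g+1$ times, so $\sum_ue_u\ge c\eps n/(2g+2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bme}}
Let $\phi_{ij}(\chi)=([\chi_i=\chi_j]-1/r)/\sigma$. Under the uniform law these functions have mean zero and are orthonormal. Put
$$x_{ij}=\frac{\phi_{ij}(X)}{\sqrt{2k\log n}},\qquad G(T)=\sum_{i<j}w_{ij}x_{ij}.$$
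Then $\lambda_T(X)=\frac{nk}2(1-\frac1r)-\sigma\sqrt{2k\log n}\,G(T)$, so the task is to maximize $G$. Fix a small $\zeta>0$ and a large power of two, $b$.

First, bound $G$ from above. Call a set $B$ of $j$ rows, with $2\le j\le b$, {\em heavy} if the sum of $x_{ii'}^2$ over its pairs exceeds $(1+\zeta)^2(j-1)$. Since $k/\log n\to\infty$, Bernstein's inequality shows that the inner product of these $x_{ii'}$ with a fixed unit vector exceeds a fixed $t>0$ with probability at most $n^{-(1-o(1))t^2}$. Taking a finite net of unit vectors, $B$ is heavy with probability at most $n^{-(1+\zeta)(j-1)}$ for large $n$. With $m=\lceil\zeta n/b^2\rceil$, the probability that there are $m$ disjoint heavy sets of size $j$ is at most
$$\frac{n^{jm}}{m!}n^{-(1+\zeta)(j-1)m}\le(en/m)^mn^{-\zeta m}.$$
So with overwhelming probability this happens for no $j$.

Every tree has a dissection into $O(n/b)$ pieces with at most $b$ leaves each. To find one, hang the tree from a leaf, and repeatedly cut off a minimal subtree with at least $b/2$ vertices until at most $b$ vertices remain. Then consider the smallest subtree containing all the cut edges, and also cut the three edges at each of its $O(n/b)$ branch points. Any piece which meets three cut edges contains such a branch point, and so is a single vertex.

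The pieces which contain a heavy set have at most $\zeta n$ leaves in total. Let $y_{ij}=x_{ij}^2/(1+\zeta)^2$ if $i$ and $j$ lie together in one of the other pieces, and let $y_{ij}=0$ otherwise. Then $y$ is feasible, and Lemma \ref{lem:cut} gives
$$G(T)\le(1+\zeta)\sum_{i<j}w_{ij}\sqrt{y_{ij}}+O\left(n\sqrt{\zeta+1/b}\right).$$
Rooting the tree halves the weights across one edge, which changes the sum by at most $1/2$. Now apply Lemma \ref{lem:forest}. For small $\zeta$ and large $b$, with overwhelming probability all trees have $G(T)\le(1/3+\eps)n$, and all trees with a rooting which has at least $\eps n$ uneven splits have $G(T)\le(1/3-\eps'/2)n$.

Next, bound the maximum from below. In the perfectly balanced rooted tree with $b$ leaves, let $y_{ij}=4^{1-l}$ when the latest common ancestor of $i$ and $j$ is $l$ edges above the leaves. Choosing one uniform crossing pair at each internal vertex gives a random spanning tree on the leaves, and $y_{ij}$ is the probability that it contains $\{i,j\}$. Hence $y$ is feasible. Also
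$$\sum_{i<j}w_{ij}\sqrt{y_{ij}}=b\sum_{l=1}^{\log_2b}4^{-l}=\frac b3(1-b^{-2}).$$
For large $n$, define a law on $[r]^b$ by
$$r^bQ=1+(1-\zeta)\sum_{i<j}\sqrt{\frac{2y_{ij}\log n}k}\,\phi_{ij}.$$
The marginal $Q_B$ has the same form, with the sum restricted to pairs in $B$. By orthonormality,
$$kD(Q_B)=(1+o(1))(1-\zeta)^2y(B)\log n,$$
so Lemma \ref{lem:plant} applies. Use it with $f=-\sum w_{ij}\phi_{ij}$. If the columns have law $Q$ then $x_{ij}$ has mean $(1-\zeta)\sqrt{y_{ij}}$, so each tuple found has
$$\sum w_{ij}x_{ij}\ge(1-\zeta)\frac b3(1-b^{-2})-1.$$
Make each tuple a perfectly balanced subtree, and join these subtrees and the remaining leaves in any way. Remove all edges outside the subtrees. By Lemma \ref{lem:cut}, with probability at least $e^{-O(n)}$ this tree has $G(T)\ge(1/3-O(\zeta+b^{-1/2}))n$.

By Lemma \ref{lem:boost}, for any fixed $\eps''>0$ the maximum of $G$ is at least $(1/3-\eps'')n$ with overwhelming probability. Taking $\eps''<\min(\eps,\eps'/2)$ proves both claims.
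\hfill$\Box$

\section{The shape of reconstructed trees}\label{sec:alpha}
This section describes what these biases do to the estimate of $\alpha$.

\subsection{Estimating alpha}
Ford \cite{Ford} shows that the probability of a rooted tree shape under the alpha model is the product of $\hat q_\alpha\{a,b\}$ over its splits, where
$$\hat q_\alpha\{a,b\}=2^{[a\ne b]}\frac{\Gamma_\alpha(a)\Gamma_\alpha(b)}{\Gamma_\alpha(a+b)}\binom{a+b}a\left(\frac\alpha2+\frac{(1-2\alpha)ab}{(a+b)(a+b-1)}\right)$$
and $\Gamma_\alpha(a)=\prod_{j=1}^{a-1}(j-\alpha)$. At $\alpha=1$ this is read as a limit. Let $\hat\alpha$ be any point of $[0,1]$ at which the product is greatest.

\begin{lemma}\label{lem:mle}
For each $\zeta\in(0,1)$ there is $\eps>0$ such that, for rooted trees with $n\ge4$ leaves:
\begin{itemize}
\item if there are at most $\eps n$ cherries then $\hat\alpha>1-\zeta$;
\item if there are at most $\eps n$ uneven splits then $\hat\alpha<\zeta$.
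\end{itemize}
\end{lemma}
\begin{proof}
For $b\ge2$ and $a\ge1$ the formula simplifies to
$$\hat q_\alpha\{1,b\}=\alpha+\frac{(1-\alpha)(2-\alpha)}{b-\alpha},\qquad
\hat q_\alpha\{a,a\}=\frac1{2a-1}\prod_{j=1}^{a-1}\frac{1-\alpha/j}{1-\alpha/(a+j)}.$$
Also $\hat q_\alpha\{a,b\}\ge\alpha(1-\alpha)/(6a^2)$ whenever $a\le b$. This is clear for $a=1$. For $a\ge2$ it holds because $\Gamma_\alpha(m)/m!$ is decreasing in $m$, $\Gamma_\alpha(a)/a!\ge(1-\alpha)/a^2$, and the last factor in the formula is at least $\alpha/6$.

By (\ref{eq:splits}), the smaller parts of any $m$ splits have product at most $n^m/m!$. So for fixed $\alpha\in(0,1)$, any set of at most $\eps n$ splits contributes a factor of at least $e^{-\omega n}$, where $\omega\to0$ as $\eps\to0$.

Suppose that there are $K\le\eps n$ cherries. At least $n-3K$ splits have the form $\{1,b\}$ with $b\ge3$. So for $\alpha\le1-\zeta$ the likelihood is at most $(1-\zeta/3)^{n-3K}$. Only $K-1$ splits have both parts at least $2$. So at $\alpha=1-\zeta/10$ the likelihood is at least $(1-\zeta/10)^ne^{-\omega n}$, which is larger when $\eps$ is small.

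Suppose instead that there are at most $\eps n$ uneven splits. Then there are at least $(1-\eps)n/2$ cherries, and so at least $(1-3\eps)n/4$ splits $\{2,2\}$. Compare any $\alpha\ge\zeta$ with the value $\zeta/2$. Each even split is at least as likely at $\zeta/2$, and each split $\{2,2\}$ is more likely by a fixed factor. For small $\eps$ this outweighs the factor $e^{-\omega n}$ from the uneven splits.
\end{proof}

Rooting a tree creates no cherries. Corollary \ref{cor:yule} therefore shows that parsimony reports $\hat\alpha$ arbitrarily close to $1$ once the clock rate $\nu$ is a large enough constant, although the true tree there has $\alpha=0$.

The last result compares the two methods. It needs no model of evolution, only a bound on the information in the data.

\begin{corollary}
Let $r\ge2$ and $k/\log n\to\infty$. Let $X$ have any law $P$ with $D(P)=o(n\log n)$. Then, for any choice of optimal tree and root, $\hat\alpha\to1$ in probability for maximum parsimony, and $\hat\alpha\to0$ in probability for balanced minimum evolution.
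\end{corollary}
\begin{proof}
Fix $\eps>0$. Let $E$ be the event that some most parsimonious tree has at least $\eps n$ cherries, or that some rooting of a minimum evolution tree has at least $\eps n$ uneven splits. By Theorems \ref{thm:comb}, \ref{thm:two} and \ref{thm:bme}, $E$ has probability at most $e^{-cn\log n}$ under noise. Relative entropy does not increase when $X$ is replaced by the indicator of $E$. Thus $P(E)\,cn\log n\le D(P)+\log2$, and $P(E)\to0$. Now apply Lemma \ref{lem:mle}.
\end{proof}

\subsection{The big picture}
Reconstruction methods do have systematic biases in shape, and two standard methods can differ by the whole range of the alpha model. For DNA the bias of parsimony persists with unlimited data.

These results are asymptotic and their constants have not been optimized. They do not say how much of the imbalance in Treebase is due to the methods. Theorems \ref{thm:two} and \ref{thm:bme} describe all but $o(n)$ of the branch points, which is enough for $\hat\alpha$ but not for Sackin's index. Strongly unequal state frequencies, corrected distances, and likelihood and Bayesian methods are not treated here.

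\end{document}
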